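# The Unavoidable Minors of Large 4-Connected Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Oporowski, Oxley, and Vertigan found the unavoidable minors of large 3-connected matroids. This paper finds those of large 4-connected matroids, with no assumption of representability. We prove that every sufficiently large weakly 4-connected matroid has a large minor that, up to duality, belongs to one of thirteen explicit sequences of matroids or is one of two kinds of spike. The same holds for every matroid with a large 4-connected set. Conversely, every 3-separation of a matroid on our list has a side of bounded size. As a corollary, we obtain the unavoidable minors of large 4-connected binary matroids.

## 1. Introduction

Ding, Oporowski, Oxley, and Vertigan [8] proved that every sufficiently large 3-connected matroid has, up to duality, a minor that is a long line, the cycle matroid of a large $K_{3,n}$, or a large wheel, whirl, or spike. Finding the analogue for 4-connected matroids is the goal of a continuing project. Brettell, Jowett, Oxley, Semple, and Whittle [5] showed that weak 4-connectivity is the natural hypothesis. Brettell, Oxley, Semple, and Whittle [6] then analyzed flexipaths, one of the structures that the search produces. More recently, large 4-tangles have been related to large internally 4-connected minors [3].

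For graphs, the problem was solved by Oporowski, Oxley, and Thomas [13], and Geelen and Joeris [11] treated all connectivities. For binary matroids, Jowett [12] obtained partial results. Here we solve the problem for all matroids.

Undefined terminology is that of [14]. We write $\lambda(A)=r(A)+r(E-A)-r(M)$ and $\kappa(S,T)=\min\{\lambda(A):S\subseteq A\subseteq E-T\}$. A 3-connected matroid is *weakly 4-connected* if $\lambda(A)\ge3$ whenever $|A|,|E-A|\ge5$. A set $Z$ is *4-connected* if $\lambda(A)\ge\min\{|A\cap Z|,|Z-A|,3\}$ for all $A$.

We now describe the matroids that arise. Let $B(\Gamma)$ be the bicircular matroid of a graph $\Gamma$. The *legs* of $K_{m,n}$ are the stars of the $n$ vertices in its second class. Let $B'(K_{3,n})$ be the frame matroid of $K_{3,n}$ whose balanced cycles are those avoiding one fixed vertex of the first class.

There are two kinds of spike.

- A *$(3,2)$-spike* [4] is a matroid with a partition into pairs, called *legs*, such that any three legs form a circuit and any two form a cocircuit.
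- A *tripod spike* is a rank-$(n+1)$ matroid $N$ on $E(K_{3,n})$ such that $N\backslash J=M(K_{3,n})\backslash J$ for every leg $J$.

Next, let $e_1,\dots,e_n,e$ be a basis of $\mathbb R^{n+1}$, and take real numbers $\alpha\ne0$ and $\beta$. The *rim* consists of the vectors $e_i-e_{i+1}$ for $i<n$ together with $e_n-\alpha e_1-\beta e$.

- The *lifted wheel* $W_n(\alpha,\beta)$ is the matroid on the rim and the $n$ spokes $e_i+ie$.
- The *double wheel* $D_n(\alpha,\beta)$ is the matroid on the rim and the $2n$ spokes $e_i$ and $e_i+e$.

Thus $W_n(1,n)$ is the bicircular matroid of a wheel. The duals of $D_n(1,0)$ and $D_n(-1,-1)$ are the cycle matroids of the circular and Möbius ladders.

The last two matroids are built on paths.

- The fan $F_n$ has edges $c_i=v_iv_{i+1}$ and $g_i=v_iv_{n+1}$ for $1\le i\le n$. Let $\Phi_n$ be the truncation of $B(F_n)$. Its bases are the $n$-edge sets containing at most one cycle.
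- The matroid $\Lambda_n$ has ordered ground set $g_0,c_1,g_1,\dots,c_n,g_n$. With $C=\{c_1,\dots,c_n\}$, its bases are the $(n+1)$-element sets $B$ such that $|B\cap J|$ and $|C\cap J|$ differ by at most two for every interval $J$.

By Hall's Theorem, $\Lambda_n$ is obtained by deleting $c_0$ from the transversal matroid presented by the cyclic intervals $\{c_j,g_j,c_{j+1},g_{j+1},c_{j+2}\}$. The latter is one of the multi-path matroids studied in [2, 7].

The following is the main result of the paper.

**Theorem 1.1.** *For every $n\ge6$, there is an integer $f(n)$ such that, if $M$ is a weakly 4-connected matroid with at least $f(n)$ elements, or is any matroid with a 4-connected set of that size, then $M$ or $M^*$ has a minor isomorphic to one of the following:*

1. *$U_{3,n}$;*
2. *$M(K_{4,n})$, $B(K_{3,n})$, or $B'(K_{3,n})$;*
3. *a $(3,2)$-spike or a tripod spike with $n$ legs;*
4. *$W_n(1,0)$ or $W_n(1,n)$;*
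5. *$D_n(1,0)$, $D_n(-1,-1)$, $D_n(2,0)$, $D_n(1,1)$, or $D_n(1,2)$;*
6. *$\Phi_n$ or $\Lambda_n$.*

As in [8], a spike is not determined by its number of legs. Every other outcome is a single matroid. Lemma 8.1 gives a converse, so a minor-closed class contains arbitrarily large weakly 4-connected matroids if and only if it contains arbitrarily large matroids that are listed or have listed duals. We do not estimate $f$, and we do not prove that the list is irredundant.

**Corollary 1.2.** *For every $n\ge6$, every sufficiently large weakly 4-connected binary matroid has a minor that, up to duality, is $M(K_{4,n})$, a binary tripod spike with $n$ legs, or the cycle matroid of a circular or Möbius ladder with $n$ rungs.*

These four outcomes all appear in Jowett's work.

In Section 3, we reduce to matroids of bounded branch-width. Section 4 shows that a long path of separations then either falls into many components, much as a flexipath does, or contains what we call a strand. Components give outcomes (1)–(3) in Section 5, and strands give the others in Sections 6 and 7. Our use of Tutte's Linking Theorem along nested separations follows [10]. The shortening of paths by pivots comes from the theory of blocking sequences [9], and the closing of a strand is analogous to the closing of a necklace in [11].

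## 2. Preliminaries

We use several standard facts. The function $\kappa(S,T)$ is a matroid rank function in each argument, and the sets attaining it are closed under union and intersection. By Tutte's Linking Theorem, $M$ has a minor on $S\cup T$ in which $\lambda(S)=\kappa_M(S,T)$.

Let $N$ be a minor of $M$. A cocircuit of $M$ contained in $E(N)$ is a union of cocircuits of $N$. For $Y'\subseteq Y\subseteq E(N)$, the matroids $N|Y$ and $N^*|Y$ are quotients of $M|Y$ and $M^*|Y$, so
$$0\le\lambda_M(Y')-\lambda_N(Y')\le\lambda_M(Y)-\lambda_N(Y).\tag{2.1}$$

Given a basis $B$, call its elements *rows* and the other elements *columns*. For a set $U$ of rows and a set $V$ of columns, put
$$\rho(U,V)=r((B-U)\cup V)-|B-U|.$$
This behaves like the rank of a submatrix [15]. It is a matroid rank function in each argument, shrinking one argument takes a quotient in the other, and duality transposes it. Moreover,
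$$\lambda(A)=\rho(A\cap B,E-A-B)+\rho(B-A,A-B).$$

The *fundamental graph* joins a row $u$ to a column $v$ when $\rho(u,v)=1$. It has a matching of size $\rho(U,V)$ between $U$ and $V$. If $x_0x_1x_2x_3\dots x_k$ is an induced path in it, then exchanging $x_1$ and $x_2$ gives a basis for which $x_0x_3\dots x_k$ is a path. We write $M[Y]$ for the minor on $Y$ obtained by contracting the other rows and deleting the other columns.

By [5], a matroid with an $m$-element 4-connected set, where $m\ge7$, has a weakly 4-connected minor with at least $m$ elements. Thus it suffices to prove Theorem 1.1 for weakly 4-connected matroids.

**Lemma 2.1.** *Let $m\ge7$ and $b\ge1$, and let $Y\subseteq E(M)$ with $|Y|\ge bm^2$. Suppose that, whenever $\lambda(A)\le2$, one of $A$ and $E-A$ contains at most $b$ elements of $Y$. Then $M$ has a weakly 4-connected minor with at least $m$ elements.*

*Proof.* The sets $A$ with $\lambda(A)\le2$ and $|A\cap Y|\le b$ form a tangle of order four. Its maximal members are the hyperplanes of a rank-3 matroid, and a spanning uniform restriction of this matroid is a 4-connected set of $M$ [5]. The lines spanned by a maximal subset of $Y$ in general position cover $Y$. Hence such a subset has at least $m$ elements. ∎

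We also need two deeper results. The first is the general form of the grid theorem of Geelen, Gerards, and Whittle [10].

**Theorem 2.2.** *For all $q$ and $k$, every matroid of sufficiently large branch-width has a minor isomorphic to $U_{2,q+2}$, to $U_{q,q+2}$, or to the cycle matroid of the $k\times k$ grid.*

The second is the bipartite case of the connectifier theorem of Abrishami, Alecu, Chudnovsky, Hajebi, and Spirkl [1, Section 5], which builds on a result of Davies. The other outcomes of their theorem contain triangles.

**Theorem 2.3.** *For every $k$, if $Z$ is a sufficiently large set of vertices in a connected bipartite graph, then some induced subtree contains at least $k$ vertices of $Z$.*

Now fix $n\ge6$, and let $\mathcal M$ be the class of matroids $M$ such that neither $M$ nor $M^*$ has a minor listed in Theorem 1.1. Throughout Sections 3–7, we assume that $\mathcal M$ contains arbitrarily large weakly 4-connected matroids. The words *long* and *many* refer to quantities that can be made as large as we please by choosing $M$ in $\mathcal M$ suitably. By Ramsey's Theorem, a long sequence has a long subsequence on which any given bounded invariant of tuples of bounded size depends only on their order type. We call such a subsequence *homogeneous*.

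## 3. Bounding the Branch-Width

This section consists of a single reduction.

**Lemma 3.1.** *For some $w$, the class $\mathcal M$ contains arbitrarily large weakly 4-connected matroids of branch-width at most $w$.*

*Proof.* We may assume that the weakly 4-connected members of $\mathcal M$ have unbounded branch-width. As $D_n(1,0)$ is the cycle matroid of a planar graph, it is a minor of a large grid. By Theorem 2.2 and duality, some weakly 4-connected $M$ in $\mathcal M$ has a minor $M/C\backslash D$ that is a long line on a set $Z$. Take $C$ independent and $D$ coindependent. Then $C$ together with any two elements of $Z$ is a basis of $M$.

For $c\in C$, let $N_c=(M/(C-c))|(Z\cup c)$. This matroid has rank three, $N_c|Z$ is simple, and $c$ lies on no line spanned by elements of $Z$.

Order $Z$ and fix a large integer $m$. Say that $c$ *splits* a subset $z_1<\dots<z_m$ of $Z$ *at $i$*, where $2\le i\le m-2$, if $\{z_1,\dots,z_i\}$ and $\{z_{i+1},\dots,z_m\}$ are lines of $N_c|\{z_1,\dots,z_m\}$. By shrinking $Z$, we may assume that the set of positions at which an $m$-element subset is split by members of $C$ is the same for all such subsets.

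**3.1.1.** *If $Y=\{z_1,\dots,z_m\}$ is split at every position, then $M$ has a minor of branch-width at most 12 satisfying the separation hypothesis of Lemma 2.1 for $Y$ with $b=4$.*

Let $c_i$ split $Y$ at $i$. Use the basis $C\cup\{z_1,z_2\}$, and let $N=M[Y\cup\{c_2,\dots,c_{m-2}\}]$. Order $E(N)$ by inserting $c_i$ after $z_i$. If $P$ is an initial or final segment, then each $c_i$ outside $P$ is a coloop of $N|(P\cup\{c_2,\dots,c_{m-2}\})$. Thus $r_N(P)\le|P\cap C|+2$, and so $\lambda_N(P)\le2$.

Let $S$ and $T$ be the first five and last five elements of $Y$. Then $\kappa_M(S,T)\ge3$. Choose $W$ minimal such that $M'=M[E(N)\cup W]$ has $\kappa_{M'}(S,T)\ge3$. Then $W\ne\emptyset$ and $\kappa_{M'}(S,T)=3$. Moreover, for each $x\in W$, two sets attaining this value differ only in $x$.

A maximal chain of sets attaining $\kappa_{M'}(S,T)$ therefore cuts $E(M')$ into parts, each of which is a single element of $W$ or a subset $Q$ of $E(N)$ with $\lambda_{M'}(Q)\le6$. For an initial segment $P$ of $E(N)$, we have $\lambda_N(Q\cap P)\le\lambda_N(Q)+2$. Hence $\lambda_{M'}(Q\cap P)\le8$ by (2.1). We obtain an ordering of $E(M')$ whose initial segments have connectivity at most 11, so $M'$ has branch-width at most 12.

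Now let each of $A$ and its complement contain at least five elements of $Y$. If one of $A\cap Y$ and $Y-A$ precedes the other, then $A$ separates $S$ from $T$. Otherwise both sets have elements on each side of some position $i$, so both span the rank-3 minor $N_{c_i}|Y$. In either case, $\lambda_{M'}(A)\ge3$. Thus 3.1.1 holds.

We may now assume that no $N_c|Z$ has two lines with more than $2m$ points, since two such lines yield a split at every position. As $N_c$ has no $U_{3,n}$-restriction, $Z$ is covered by fewer than $n^2/2$ of its lines. Hence one line $Z_c$ of $N_c|Z$ contains all but at most $b=mn^2$ elements of $Z$.

Define a bipartite graph $H$ on $E(M)$ by joining $c\in C$ to $x\notin C$ when $x\notin\mathrm{cl}(Z_c\cup(C-c))$. Let $V\subseteq E(M)$ contain at least two elements of $Z$, and form $M[V]$ using a basis consisting of $C$ and two of them.

**3.1.2.** *If $A\subseteq V$ and the largest matching in $H$ between $A$ and $V-A$ has size $\nu\le1$, then $\lambda_{M[V]}(A)\le\nu+2$.*

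For $C_1\subseteq C$ and $D_1\subseteq E(M)-C$, put $\sigma(C_1,D_1)=r((C-C_1)\cup D_1)-|C-C_1|$. Then
$$\lambda_{M[V]}(A)=\sigma(C\cap A,V-A-C)+\sigma((C\cap V)-A,A-C)-2.$$
It suffices to show that, for $k\in\{1,2\}$, if $\sigma(C_1,D_1)\ge k+2$, then $H$ has a matching of size $k$ between $C_1$ and $D_1$. We may assume that $|D_1|=k+2$. Since $\sigma(C_1,D_1)=\rho(C_1\cup\{z,z'\},D_1)$ for distinct $z,z'\in Z-D_1$, we may also assume that $|C_1|\le k+2$. Now choose $z$ and $z'$ to lie in $Z_c$ for all $c\in C_1$. In $M/\{z,z'\}$, we have $\rho(C_1,D_1)\ge k$, and the fundamental graph agrees with $H$ between $C_1$ and $D_1$. Thus 3.1.2 holds.

Apply 3.1.2 with $V=E(M)$ and $\nu=0$. Since $M$ is weakly 4-connected, one component of $H$ contains all but at most four elements. By Theorem 2.3, $H$ has an induced subtree on a set $V$ for which $Y=V\cap Z$ is as large as we please compared with $b$. Root this tree and combine the subtrees at each vertex one at a time. This gives a branch-decomposition in which the edges crossing each cut share a vertex. By 3.1.2, $M[V]$ has branch-width at most four.

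Suppose each of $A$ and $V-A$ contains at least $b+2$ elements of $Y$. By symmetry, the tree has an edge $cx$ with $c\in A\cap C$ and $x\in V-A$. Contract $(C\cap V)-c$ to get a rank-3 matroid. This is spanned by $c$ and two elements of $A\cap Y$. It is also spanned by $x$ and two elements of $(Y-A)\cap Z_c$. Hence $\lambda_{M[V]}(A)\ge3$.

In both cases, Lemma 2.1 gives a large weakly 4-connected minor of branch-width at most 12. ∎

## 4. Paths and Linking Bases

By Lemma 3.1, there is a least integer $t$ such that the weakly 4-connected members of $\mathcal M$ have arbitrarily long chains of sets of connectivity at most $t$. Clearly $t\ge3$, and in these matroids the chains of sets of connectivity less than $t$ have bounded length. A *path* is an ordered partition $(L,P_1,\dots,P_k,R)$ into non-empty sets such that $\lambda(L\cup P_1\cup\dots\cup P_i)=\kappa(L,R)=t$ for $0\le i\le k$. The sets $P_i$ are its *steps*.

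**Lemma 4.1.** *Some weakly 4-connected $M$ in $\mathcal M$ has a long path. Moreover, every long sequence of distinct elements of $M$ has a long subsequence in which $\kappa(I,J)\ge t$ whenever $I$ and $J$ are $t$-element subsets with $I$ preceding $J$.*

*Proof.* Cut a long chain of sets of connectivity at most $t$ into many long segments. Only boundedly many segments have a set of connectivity less than $t$ between their first and last members. Any other segment gives a long path.

If the second assertion fails, then there is a long subsequence with $\kappa(I,J)<t$ for all such $I$ and $J$. Thus $\kappa(S,T)<t$ for every partition of this subsequence into an initial segment $S$ and a final segment $T$. By submodularity, the minimal sets attaining these values form a long chain, a contradiction. ∎

Fix such a matroid and path. Let $X=P_1\cup\dots\cup P_k$, and put $M_L=M/L\backslash R$ and $M_R=M/R\backslash L$. A *linking basis* is a common basis $C$ of $M_L$ and $M_R$. Equivalently, $C$ is independent, $G=X-C$ is coindependent, and $\lambda_{M/C\backslash G}(L)=t$. One exists by Tutte's Linking Theorem. For $Y\subseteq X$,
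$$\lambda(L\cup Y)=t+r_{M_L}(Y)+r_{M_R}(X-Y)-|C|.$$
Hence, if $Y$ is a union of initial steps, then
$$C\cap Y\text{ spans }Y\text{ in }M_L,\quad\text{and}\quad C-Y\text{ spans }X-Y\text{ in }M_R.\tag{4.1}$$

We use $g$ for members of $G$ and $c$ for members of $C$. Define
$$\mathcal G=(M/C)|G\quad\text{and}\quad\mathcal F=(M^*/G)|C.$$
Both have rank at most $t$. Dualizing and reversing the path interchanges $C$ with $G$ and $\mathcal G$ with $\mathcal F$, and replaces $M_R$ by its dual. This is what we mean by duality below.

To *thin* a subset of $X$ is to contract its elements in $C$ and delete its elements in $G$. Thinning leaves a path with a linking basis, and it replaces $\mathcal G$ and $\mathcal F$ by restrictions. An *interval* is a union of consecutive steps.

**Lemma 4.2.** *Let $J$ be an interval, and let $(L',J,R')$ be the path obtained by absorbing the other steps into the ends.*

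1. *The set $C\cap J$ is a linking basis of this path. Replacing it in $C$ by any other linking basis of this path gives a linking basis of the original path.*
2. *For the new path, $\mathcal G$, $\mathcal F$, and the fundamental graphs of $M_L$ and $M_R$ are the restrictions to $J$ of the original ones.*
3. *We have $r(J)=|C\cap J|+r_{\mathcal G}(G\cap J)$ and $r^*(J)=|G\cap J|+r_{\mathcal F}(C\cap J)$.*

*Proof.* By (4.1), $M/L'\backslash R'=M_L[J]$ and $M/R'\backslash L'=M_R[J]$, and (1) follows. Also by (4.1), $C\cap R'$ is independent in $M/(L'\cup J)$, and $C\cap L'$ is independent in $M/(J\cup R')$. Thus $C-J$ is skew to $J$. This and its dual give the rest. ∎

Let $g$ and $c$ lie in different steps. They are *orthogonal* if $g$ is in both $\mathrm{cl}(L\cup(C-c))$ and $\mathrm{cl}(R\cup(C-c))$. Equivalently, they are non-adjacent in the fundamental graphs of both $M_L$ and $M_R$. By (4.1), $g$ is always in the first closure if it precedes $c$, and is always in the second if it follows $c$.

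**Lemma 4.3.** *Suppose $Y\cup g\subseteq G$ avoids the step containing $c$. If every element of $Y$ is orthogonal to $c$ and $g\in\mathrm{cl}_{\mathcal G}(Y)$, then $g$ is orthogonal to $c$. The dual statement also holds.*

*Proof.* Work in $M/(C-c)$. By symmetry, assume that $g\in\mathrm{cl}(L)$. Then $Y\cup g\subseteq\mathrm{cl}(L)$, while $c\notin\mathrm{cl}(L)$. As $g\in\mathrm{cl}(Y\cup c)$, it follows that $g\in\mathrm{cl}(Y)\subseteq\mathrm{cl}(R)$. ∎

The next observations hold for every basis $C$ of $M_R$, linking or not. For $Y\subseteq X$, put
$$h(Y)=r_M(Y)-r_{M_R}(Y)\quad\text{and}\quad h^*(Y)=r_M^*(Y)-r_{M_R}^*(Y).$$
These functions are non-negative and increasing. If $Y\cap C$ spans $Y$ in $M_R$, then $C-Y$ is skew to $Y$ in $M$, so $h(Y)=r_{\mathcal G}(Y-C)$. Hence, for a union $A$ of components of $M_R$,
$$\lambda_M(A)=h(A)+h^*(A)=r_{\mathcal G}(A\cap G)+r_{\mathcal F}(A\cap C).\tag{4.2}$$

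Extend $C$ to a basis $B$ of $M$ such that $B\cap R$ spans $R$ in $M$ and $L-B$ spans $L$ in $M^*$. Then $M_R=M[X]$, and
$$r_{\mathcal G}(V)=\rho(B\cap R,V),\qquad r_{\mathcal F}(U)=\rho(U,L-B).\tag{4.3}$$

Return to a linking basis $C$. A *strand* is a sequence of elements from distinct steps, taken in order and alternately from $G$ and $C$, in which no $g$ is orthogonal to any $c$.

**Lemma 4.4.** *Either $M_R[J]$ has many components for some interval $J$, or there is a long strand.*

*Proof.* If the first outcome fails, then each of many disjoint intervals contains an edge $g_ic_i$ of the fundamental graph of $M_R$ whose ends lie in different steps. Thus $g_i$ is not orthogonal to $c_i$. Pass to a homogeneous subsequence of these pairs.

If $g_i$ is orthogonal to $c_j$ for all $i<j$, then, by Lemma 4.3, no $g_j$ is spanned in $\mathcal G$ by its predecessors. This contradicts $r(\mathcal G)\le t$. The same argument applies to $i>j$. Hence $g_1,c_2,g_3,c_4,\dots$ is a strand. ∎

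## 5. Paths with Many Components

Here we show that the first outcome of Lemma 4.4 is impossible. Absorbing steps into the ends, we assume that $M_R$ has many components. By (4.2), $h+h^*\ge3$ on any union of five of them. Apart from the bound $h,h^*\le t$, we use nothing further about $M$ or the path. In particular, $C$ may be any basis of $M_R$.

We pass to minors of $M$ by contracting non-loops and deleting non-coloops of $M_R$. Contracting such an element $x$ replaces $h(Y)$ by $h(Y\cup x)$ and leaves $h^*(Y)$ unchanged. Also $h(Y\cup x)=h(Y)$ when $Y$ avoids the component containing $x$. Deletion is dual. Thus we may discard components.

By homogeneity, we may assume that $(h,h^*)$ takes one value $(p,q)$ on all components, and one value $(h_0,h_0^*)$ on all unions of at least $t$ components. Here $h_0+h_0^*\ge3$.

Suppose $h_0+h_0^*>3$, with $h_0>0$, say. In some component $J$, take a non-loop $g$ of $\mathcal G$. Contract $(C\cap J)\cup g$ and delete the rest of $J$. This lowers $h_0$ by one and preserves $h_0^*$. Repeating and using duality, we may assume that
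$$(h_0,h_0^*)\in\{(3,0),(2,1)\}.$$
Then $p\ge1$ and $q=h_0^*$. If $p+q=1$, then taking one non-loop of $\mathcal G$ from each component, and a homogeneous subsequence of these, gives a $U_{3,n}$-minor. Hence $p+q\ge2$.

**Lemma 5.1.** *We may assume that each component of $M_R$ is isomorphic to $U_{1,p+1}$ and is independent in $M$.*

*Proof.* Reduce a component $J$ as far as possible while keeping it connected and keeping $(h(J),h^*(J))=(p,q)$. This preserves $h$ and $h^*$ on unions of components. Write $Q=M_R|J$. As $p+q\ge2$, we have $|J|\ge2$.

Call $x\in J$ *slack* if $h(J-x)=p$. For such an $x$, minimality implies that $Q\backslash x$ is disconnected. Thus $x$ is in no parallel pair of $Q$, and $Q/x$ is connected. By minimality again, $h^*(J-x)<q$. Hence $q=1$ and $x$ is a coloop of $M^*|J$. If $x$ and $y$ are both slack, then
$$r_{Q^*}(J-\{x,y\})\le r_M^*(J)-2=r(Q^*)-1,$$
so $x$ and $y$ are parallel in $Q$, a contradiction.

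A circuit of $M|J$ would have at least two elements, all slack. Therefore $J$ is independent in $M$, and $r(Q^*)=p\le3$. Being connected of rank at most three, $Q^*$ has a spanning circuit $Z$.

When $q=1$, we can choose $Z$ to be independent in $M^*$. For $p=1$, take any basis of $M^*|J$. For $p=2$, if every triple meeting three parallel classes of $Q^*$ were dependent in $M^*$, then $M^*|J$ would have rank two rather than three.

Contracting $J-Z$ now preserves $p$ and $q$ and gives $U_{1,p+1}$. ∎

Call the components *legs*. For $Y\subseteq X$, the rank $r_M(Y)$ is $h(Y)$ plus the number of legs that $Y$ meets. Label the elements of each leg with the same $p+1$ labels. A *point* is a pair of elements in one leg, and its *type* is its pair of labels.

Choosing $C$ to contain one element of a point identifies that point with an element of $\mathcal G$. We may therefore speak of ranks and spans of points, all measured by $h$. Make $h$ homogeneous on the labelled legs. The points of one type then form a uniform matroid, which has rank one or two as $M$ has no $U_{3,n}$-minor. Call the type *fixed* or *moving* accordingly.

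**Lemma 5.2.** *$M$ has a minor listed in (2) or (3) of Theorem 1.1.*

*Proof.* Suppose first that $(h_0,h_0^*)=(2,1)$. If some type is moving, delete the elements with other labels, so that $p=1$. Then $h(Y)$ is the minimum of two and the number of legs contained in $Y$. If no type is moving, then $p=2$ and $M|X$ is the cycle matroid of a complete bipartite graph with these legs.

Keep $n$ legs. By (4.3), there are rows $u,u'\in R$ with $\rho(\{u,u'\},G)=2$ and a column $\ell\in L$ with $\rho(C,\ell)=1$. Let $M^+=M[X\cup\{u,u',\ell\}]$. Then $M^+|X=M|X$, since the former is a quotient of the latter and both have rank $n+2$. As $\mathcal F$ has rank one and no loops, $\rho(c,\ell)=1$ for all $c\in C$. If $J$ is the leg containing $c$, then $X-J$ is spanned in $M^+$ by $(C-c)\cup\{u,u'\}$, and so does not span $\ell$.

Hence $N=(M^+/\ell)|X$ has rank $n+1$, and $N\backslash J=M|(X-J)$ for every leg $J$. When $p=2$, this is a tripod spike. When $p=1$, any three legs form a circuit and the complement of any two legs is a hyperplane, so $N$ is a $(3,2)$-spike.

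Now let $(h_0,h_0^*)=(3,0)$, and suppose $p=3$. If the elements with some three labels have $h=3$, delete the others to reduce to $p=2$. Otherwise each triple of labels spans the same line in every leg. Each type lies on two distinct such lines, so it is fixed. The six fixed points have rank three, and each triple of labels gives a three-point line. They therefore form $M(K_4)$, and the restriction of $M$ to $n$ legs is $M(K_{4,n})$.

Finally, let $p=2$. At most one type is fixed, since $h_0=3$. Discard the first two legs, using them only to specify the line spanned by each moving type. No point of another type lies on such a line, for otherwise homogeneity gives $h_0=2$. This has three consequences.

- Points of different types are never parallel.
- A point of moving type is not spanned by a leg other than its own, since that leg would span the line of this type.
- Three points of different types in different legs are independent. Indeed, one is of moving type. If they were dependent, homogeneity would put two points of that type on the line through the other two.

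These facts determine $h$. A leg has rank three together with another leg or with a moving point in another leg. After identifying fixed points, a set of at least three points in different legs has rank three unless all have the same type. These are the values for $B(K_{3,n})$ if no type is fixed, and for $B'(K_{3,n})$ otherwise. ∎

## 6. The Behaviour of Strands

We now know that the weakly 4-connected matroid $M$ has a long strand. In this section, we put the strand into one of three forms and then join its ends. Parallel elements of $G$ are understood to be parallel in $\mathcal G$, and those of $C$ in $\mathcal F$.

**Lemma 6.1.** *Up to duality, for some linking basis, there is a long strand satisfying one of the following.*

- **(A)** *Its $c$'s are parallel, and its $g$'s are distinct points of a line of $\mathcal G$.*
- **(B)** *Its $c$'s are parallel, and its $g$'s alternate between two parallel classes.*
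- **(C)** *Its $g$'s are distinct points of a line of $\mathcal G$, and its $c$'s are distinct points of a line of $\mathcal F$.*

*Proof.* By Lemma 4.3, no element of a strand is a loop of $\mathcal G$ or $\mathcal F$. In a homogeneous strand, the $g$'s and the $c$'s form uniform matroids, each of rank one or two as $M\in\mathcal M$. We may therefore assume that all its $g$'s are parallel and all its $c$'s are parallel.

Take many disjoint intervals, each meeting the strand in
$$g^-,\ c^-,\ \ g,c,g,c,g,c,\ \ g^+,\ c^+.$$
In one of them, let $I$ be the least interval containing the middle six elements. A *$G$-gadget* is a linking basis that agrees with $C$ outside $I$ and for which

- $c^-$ is parallel to $c^+$; and
- some element of $I\cup g^-$ outside the basis is neither parallel to $g^+$ nor orthogonal to $c^+$.

Dually, in a *$C$-gadget*, $g^-$ is parallel to $g^+$, and some basis element of $I\cup c^+$ is neither parallel to $c^-$ nor orthogonal to $g^-$.

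**6.1.1.** *Each $I$ has a $G$-gadget or a $C$-gadget.*

Call an element of $I$ *plain* if it is a loop of $\mathcal G$ or $\mathcal F$, *old* if it is parallel to an element of the strand, and *new* otherwise. The six strand elements lie in one component of $M_R[I]$. This component has connectivity at least three in $M$, so, by (4.2), it contains a new element. Take a shortest path in the fundamental graph of $M_R[I]$ from an old element $x$ to a new element $w$. Its internal vertices are plain.

Exchanging two adjacent plain elements changes neither $\mathrm{cl}(C)$ nor $\mathrm{cl}^*(G)$. It therefore gives a linking basis with the same $\mathcal G$ and $\mathcal F$, apart from the names of two loops. Thus we may assume that the path has length one or two. By duality, we may assume that $x\in G$. By Lemma 4.3, $x$ is not orthogonal to $c^+$.

Suppose the path is $xyw$, so $y\in C$ and $w\in G$. If $w$ is not orthogonal to $c^+$, then $C$ is a $G$-gadget. Assume that it is orthogonal, and let $C'=(C-y)\cup w$. Since $y$ is plain, its fundamental cocircuit in $M_R$ is a cocircuit of $M$, and hence of $M_L$. Thus $C'$ is a linking basis, and $X-C'$ has the same coclosure as $G$. In particular, $c^-$ and $c^+$ remain parallel. Moreover,
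$$\mathrm{cl}(R\cup(C'-c^+))=\mathrm{cl}(R\cup(C-c^+)),$$
so $x$ is still not orthogonal to $c^+$.

In $M/(C-y)$, the sets $\{x,g^+,y\}$ and $\{x,g^+,y,w\}$ have ranks two and three. Here $x$ is not parallel to $g^+$, since $g^+\in\mathrm{cl}(R)$ and $x\notin\mathrm{cl}(R)$. Thus $\{x,g^+,w\}$ has rank three, so $x$ and $g^+$ are not parallel in $M/C'$. Hence $C'$ is a $G$-gadget.

Now suppose the path is $xw$, so $w\in C$. If $w$ is not orthogonal to $g^-$, then $C$ is a $C$-gadget. Assume that $w$ is orthogonal to $g^-$, and hence to $g^+$. Let $C'=(C-w)\cup x$.

Work in $M/(C-w)$. There $g^-$ and $g^+$ lie in $\mathrm{cl}(L)\cap\mathrm{cl}(R)$, while $w\notin\mathrm{cl}(L)$ and $x\notin\mathrm{cl}(R)$. Thus $g^-$ and $g^+$ are parallel there, and $x$ is not parallel to them. Since $\{x,g^+,w\}$ has rank two, $w\in\mathrm{cl}(\{x,g^+\})$, and so $x\notin\mathrm{cl}(L)$. Therefore $C'$ is a linking basis, and $g^-$ and $g^+$ remain parallel.

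Next work in $M^*/(G-x)$. There $\{c^-,c^+,x\}$ and $\{c^-,c^+,x,w\}$ have ranks two and three. By (4.1), $M$ has a circuit in $R\cup C\cup x$ that contains $c^+$ but not $c^-$. Thus $c^-$ and $c^+$ are not parallel in $M^*/(G-x)$, and so $\{c^-,c^+,w\}$ has rank three. It follows that $c^-$ and $c^+$ are not parallel for the basis $C'$. By Lemmas 4.2 and 4.3, $c^+$ is still not orthogonal to $g^-$. Hence $C'$ is a $C$-gadget, and 6.1.1 holds.

By duality, many of the intervals have $G$-gadgets. By Lemma 4.2, we may make all these changes of basis at once, and all the elements $c^\pm$ of these intervals remain parallel. The $i$th such interval supplies non-parallel elements $x_i$ and $g_i^+$. By Lemmas 4.2 and 4.3, neither is orthogonal to any $c_j^+$.

Pass to a homogeneous subsequence. If the $x_i$ or the $g_i^+$ are pairwise non-parallel, we obtain (A). Otherwise $x_1,c_1^+,g_2^+,c_2^+,x_3,\dots$ satisfies (B). ∎

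The next lemma is where the minimality of $t$ is used.

**Lemma 6.2.** *A strand as in Lemma 6.1 has a long subsequence $X_0=(g_1,c_1,\dots,g_m,c_m,g_{m+1})$ of the same form with the following property. Let $M_0$ be obtained from $M$ by thinning all other elements of the least interval containing $X_0$. Then $M_0$ has a minor $N$ on $X_0$ of rank $m+1$ that agrees with $M_0$ on $X_0-\{g_1,c_1\}$ and on $X_0-\{c_m,g_{m+1}\}$.*

*Proof.* By Lemma 4.1, we may choose $X_0$ so that the strand contains $t$-element subsets $I$ and $J$ of $G$, respectively before and after $X_0$, with $\kappa_M(I,J)\ge t$. Let $(L',X_0,R')$ be the resulting path of $M_0$. Put $S=\{g_1,c_1,g_2\}$ and $T=\{g_m,c_m,g_{m+1}\}$. Obtain $M_1$ from $M_0$ by thinning $X_0-(S\cup T)$.

**6.2.1.** $\kappa_{M_1}(S,T)=3$.

Suppose that $S\subseteq A\subseteq E(M_1)-T$ and $\lambda_{M_1}(A)\le2$. For $g\in I$, consider the restriction of $M/(C-c_1)$ to $S\cup\{g,g_m,g_{m+1}\}$. This is a rank-3 minor of $M_1$, and $S$ is a basis of it. So is $\{g,g_m,g_{m+1}\}$, because in $M/(C-c_1)$ the last two elements are independent and lie in $\mathrm{cl}(R)$, whereas $g$ does not. Hence $g\in A$. Thus $I\subseteq A$ and, by symmetry, $J\cap A=\emptyset$.

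By (2.1), $\lambda_{M_1}$ agrees with $\lambda_M$ on subsets of $L'$ and on subsets of $R'$. Therefore, in $M_1$, both $A\cap L'$ and $R'-A$ have connectivity at least $t$. Since $\lambda(L')=\lambda(R')=t$, two applications of submodularity give
$$\lambda(A)\ge\lambda(A\cup L')\ge\lambda((A\cup L')-R')\ge\kappa_{M_1}(L',R')=t\ge3.$$
This contradiction proves 6.2.1.

By Tutte's Linking Theorem, we can contract an independent set and delete a coindependent set from $M_1$ to get a matroid on $S\cup T$ in which $S$ and $T$ are bases. Perform the same operations on $M_0$ to get $N$. Then each of $S$ and $T$ forms a basis of $N$ with $\{c_2,\dots,c_{m-1}\}$. Thus $N$ has rank $m+1$, and both sets in the statement span it. By Lemma 4.2, both have rank $m+1$ in $M_0$ as well. A quotient of a matroid of the same rank equals that matroid, so the lemma follows. ∎

## 7. Types of Strands

We now identify the minor produced by each form of strand.

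**Lemma 7.1.** *If (A) or (B) holds, then $M$ has a minor listed in (4) or (5) of Theorem 1.1.*

*Proof.* Take $M_0$, $X_0$, and $N$ from Lemma 6.2. View $X_0$ as the edge set of a wheel with rim $c_1,\dots,c_m$. For $2\le i\le m$, the spoke $g_i$ is at the vertex between $c_{i-1}$ and $c_i$. Both $g_1$ and $g_{m+1}$ are spokes at the vertex between $c_m$ and $c_1$. A *star* is the set of edges meeting a rim vertex.

**7.1.1.** *Every star is a union of cocircuits of $N$.*

For $2\le i\le m$, Lemma 4.2 shows that $\{c_{i-1},g_i,c_i\}$ is codependent in $M_0$, and that $\{c_{i-1},g_i\}$ and $\{g_i,c_i\}$ are coindependent. Some circuit of $M_0$ contains $c_i$ but not $c_{i-1}$, since $g_i$ is not orthogonal to $c_i$. Thus this star is a cocircuit of $M_0$.

The complement $Y$ of the remaining star lies in $\mathrm{cl}(R\cup(C-c_1))$, so it spans neither $g_1$ nor $c_1$ in $M_0$. Likewise it spans neither $c_m$ nor $g_{m+1}$. By Lemma 6.2, $Y$ is a flat of $N$. Hence 7.1.1 holds.

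Property 7.1.1 survives the deletion of spokes and, by cocircuit elimination, the contraction of rim edges. Delete $g_1$ and $g_{m+1}$ and contract $c_m$. In case (B), also merge consecutive vertices in pairs by contracting rim edges other than $c_1$, so that each vertex has a spoke $a_i$ from one parallel class and a spoke $b_i$ from the other. Discard any surplus vertex by deleting its spoke and contracting a rim edge. We obtain a matroid $N'$ with $k$ rim vertices and rank $k+1$. Number the vertices so that $c_1$ joins the last to the first.

An *arc* is a path in the rim, possibly a single vertex, together with two distinct spokes, one at each end. It is *outer* if it contains $c_1$ and *inner* otherwise. By Lemmas 4.2 and 6.2, an inner arc is dependent exactly when its spokes are parallel in $\mathcal G$.

**7.1.2.** *$N'$ is determined by which of the following are dependent: the arcs, the rim, and the sets consisting of the rim and one spoke.*

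Suppose $Y$ meets exactly $j$ stars. Deleting the other stars one at a time lowers the rank each time, so $r(Y)\le j+1$. Thus $Y$ is dependent if $|Y|\ge j+2$. By 7.1.1, a circuit meets no star in a single element. A non-empty set with this property and with $|Y|\le j+1$ is an arc, the rim, or the rim and one spoke. This proves 7.1.2.

Discarding vertices does not change which of the surviving sets in 7.1.2 are dependent, since no circuit meets a star in a single element. We may therefore assume that $k=n$ and that dependence of these sets is homogeneous.

In case (A), no outer arc is dependent. Otherwise all are, and eliminating the common last-numbered spoke from two of them gives a dependent inner arc. If the rim is independent, then it spans no spoke, for otherwise it spans all of them and $r(N')=n$. Thus $N'$ is $W_n(1,0)$ if the rim is dependent, and is $W_n(1,n)$ otherwise.

In case (B), for $x,y\in\{a,b\}$, write $x\to y$ if the outer arc from $x_i$ to $y_j$ is dependent when $j<i$. If $x\to a$ and $x\to b$, then eliminating $x_i$ shows that $\{a_j,b_j\}$ is dependent, a contradiction. By symmetry, $\to$ is a partial injection.

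The inner arc between $x_i$ and $x_j$ is a circuit. Circuit elimination with it shows that the rim together with $x_i$ is dependent if and only if $x\to x$. Thus a dependent rim gives $a\to a$ and $b\to b$. Conversely, if both hold, then the rim is dependent, for otherwise it spans every spoke. By 7.1.2, the relation $\to$ determines $N'$.

Up to interchanging $a$ and $b$, there are five partial injections: the identity, the transposition, $a\to a$ alone, $a\to b$ alone, and the empty one. In $D_n(\alpha,\beta)$, the outer arc from $e_i+ye$ to $e_j+y'e$ is dependent exactly when $y+\beta=\alpha y'$. Hence these five relations give the five matroids in (5), in the order listed. ∎

It remains to treat (C). The *word* of a subset of the strand is the sequence of letters $g$ and $c$ that it spells. By homogeneity, the value of $\rho(\{c,c'\},\{g,g'\})$ in $M_R$ on subsets with word $ggcc$ is a constant $s\in\{1,2\}$.

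**Lemma 7.2.** *If (C) holds and $s=1$, then $M$ has a $\Phi_n$-minor.*

*Proof.* Thin all of $X$ except a long strand $g_1,c_1,\dots,g_k,c_k$. In $M_R$, we have $\rho(c_j,g_i)=1$ exactly when $i\le j$. Thus $\{g_1,c_1\}$ is a series pair. As $s=1$, the elements $g_1$ and $g_2$ are parallel in $M_R/c_1$. By induction, $M_R=M(F_k)$.

By (4.3), two rows in $R$ have rank two on the columns $G$. For $g<g'<c$, one of these rows, say $u$, has $\rho(\{u,c\},\{g,g'\})=2$. After further thinning, the same row $u$ works for all such triples. At most one $g$ has $\rho(u,g)=0$, and we thin it away together with a neighbouring $c$.

A cycle of the fan contains one or two elements of $G$. The two conditions on $u$ say precisely that every such cycle is independent in $M[X\cup u]$. Dually, after more thinning, we obtain a column $\ell$ in $L$. Let $M^+=M[X\cup\{u,\ell\}]$, and again write $k=|C|$. For $Y\subseteq X$, we have

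- if $Y$ is dependent in the fan, then $u\in\mathrm{cl}_{M^+}(Y)$; and
- if $Y$ is non-spanning in the fan, then $\ell\notin\mathrm{cl}_{M^+}(Y\cup u)$.

Let $N=M^+/\ell\backslash u$, which has rank $k$, and let $|Y|=k$. If $Y$ has nullity at least two in the fan, then $r_{M^+}(Y)<k$, so $Y$ is dependent in $N$. If $Y$ has nullity one, then $r_{M^+}(Y)=k$ and $\ell\notin\mathrm{cl}_{M^+}(Y)$, so $Y$ is a basis of $N$.

Pass to a subsequence on which, for $|F|\le2n+2$, whether $C\triangle F$ is a basis of $N$ depends only on the word of $F$. Suppose $F\neq\emptyset$ and $Y=C\triangle F$ is a basis of the fan but not of $N$. Then $\ell\in\mathrm{cl}_{M^+}(Y)$. We may choose $F$ so that some $g$ in $F$ can be replaced by another element $g'$ without changing the word. The set $Y\cup g'$ has nullity one in the fan, so it is independent in $M^+$. Both $Y$ and $(Y-g)\cup g'$ span $\ell$. Hence $Y-g$ spans $\ell$, a contradiction.

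Now retain $n+1$ pairs $g,c$ of this subsequence and thin the rest. Contract the first $g$ and delete the first $c$. The bases of the resulting minor of $N$ are exactly the $n$-element sets of nullity at most one in $M(F_n)$. ∎

**Lemma 7.3.** *If (C) holds and $s=2$, then $M$ has a $\Lambda_n$-minor.*

*Proof.* Take $M_0$, $X_0$, and $N$ from Lemma 6.2, and write $C$ for $C\cap X_0$. Pass to a long subsequence, avoiding the first three and last three elements, on which, for $|F|\le2n+5$, whether $C\triangle F$ is a basis of $N$ depends only on the word of $F$. Let $\mathcal W$ be the set of words that give bases.

Read a word as a walk that starts at height $0$, rises by one at each $g$, and falls by one at each $c$. Every word in $\mathcal W$ ends at height $1$. Call a word ending at height $1$ *allowed* if its walk stays in $[0,2]$ or stays in $[-1,1]$. By Lemma 4.2, every interval $J$ of $X_0$ has
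$$r_N(J)\le|C\cap J|+2\quad\text{and}\quad r_N^*(J)\le|J-C|+2.$$
Hence every word in $\mathcal W$ is allowed.

**7.3.1.** *The words $ggc$, $cgg$, and $gcg$ are in $\mathcal W$.*

The set $C\cup\{g,g'\}$ is a basis of $M_0|X_0$, so it contains a unique circuit $Z$ of $N$. Suppose $g<g'<c<c'$ and $Z$ avoids $c$ and $c'$. For any other $c''$ after $c$, the set $\{c,c',c''\}$ is a circuit of $\mathcal F$. By Lemma 4.2, some cocircuit of $M_0$ contained in $X_0$ meets $C\cup\{g,g'\}$ in exactly this set. Thus $c''\notin Z$. Hence $Z\subseteq X_0-\{c_m,g_{m+1}\}$, contradicting Lemma 6.2. Therefore $ggc\in\mathcal W$ and, by symmetry, $cgg\in\mathcal W$.

If the one-letter word $g$ is not in $\mathcal W$, then $C$ is dependent in $N$, since $C\cup\{g,g'\}$ is spanning. Thus $Z\subseteq C$ and $Z$ does not depend on $g$ and $g'$. By what we have just proved, $Z$ contains every $c$ of the subsequence, so $gcg\in\mathcal W$. If $g\in\mathcal W$, then $gcg\in\mathcal W$ by the next assertion, because $gggcc$ is not allowed.

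**7.3.2.** *Let $w_1w_2\in\mathcal W$ have length at most $2n+1$. Then $w_1\,cg\,w_2$ or $w_1\,ggcc\,w_2$ is in $\mathcal W$. Also $w_1\,gc\,w_2$ or $w_1\,ccgg\,w_2$ is in $\mathcal W$.*

Realize $w_1w_2$ by a set $F$ that leaves a long gap between $w_1$ and $w_2$. In this gap, choose successive pairs $C_1,G_1,C_2,G_2$ spelling $cc,gg,cc,gg$. Let $N'$ be the minor of $N$ on these eight elements determined by the basis $C\triangle F$.

Let $M_2$ be obtained from $M_0$ by thinning the rest of the gap, and put $Y=G_1\cup C_2$. By Lemma 4.2, the independent pair $G_2$ lies in the closure of $Y$, and the coindependent pair $C_1$ lies in its coclosure. Thus, in $M_2/G_2\backslash C_1$, the four-element set $Y$ has rank and corank at most two, so it is a separator. The matroid on $Y$ is therefore the same in every minor of $M_2/G_2\backslash C_1$ containing $Y$.

Two such minors are $N'/G_2\backslash C_1$ and the corresponding minor of $M_R$. By (4.1), the latter is $M_R[Y]$, in which $\lambda(G_1)=s=2$. Hence, in $N'$,
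$$\rho(C_1,G_2)+\rho(C_2,G_1)=\lambda(C_1\cup G_1)\ge2.$$
If $w_1\,cg\,w_2\notin\mathcal W$, then the first term is zero, so the second is two and $w_1\,ggcc\,w_2\in\mathcal W$. The other statement is symmetric. This proves 7.3.2, and completes the proof of 7.3.1.

We now show by induction that every allowed word $w\ne g$ of length at most $2n+3$ is in $\mathcal W$. Reversal interchanges the two strips, and 7.3.1 and 7.3.2 are symmetric under reversal. We may thus assume that $w$ stays in $[0,2]$.

By 7.3.1, we may assume that $w$ is neither $ggc$ nor $gcg$. Then $w=w_1\,cg\,w_2$, where $w_1$ ends at height at least one and $w_1w_2$ is an allowed word other than $g$. By induction, $w_1w_2\in\mathcal W$. The word $w_1\,ggcc\,w_2$ reaches height at least three, so 7.3.2 gives $w\in\mathcal W$.

Finally, retain a subsequence spelling $gc\,g(cg)^n$ and thin the rest. Contract its first element and delete its second. A word $w$ gives a basis of the resulting minor exactly when $gc\,w$ is allowed, that is, when $w$ is allowed. This minor is $\Lambda_n$. ∎

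## 8. The Unavoidable Minors

Before assembling the proof of the main theorem, we prove its converse.

**Lemma 8.1.** *There is a constant $b$, independent of $n$, such that, if $N$ is listed in Theorem 1.1 and $\lambda_N(A)\le2$, then $A$ or its complement has at most $b$ elements.*

*Proof.* This is clear for $U_{3,n}$. In (2) and (3), the rank of a set is at least one less than the number of legs it meets, and $r(N)\le n+3$. Thus at most seven legs meet both sides. If both sides are large, each contains several legs. The rank of each side then exceeds the number of legs it meets by three in (2), and by two in (3). As $r(N)$ is $n+3$ or $n+1$ respectively, $\lambda(A)\ge3$.

In (4)–(6), use the natural ordering, and write $g$ for spokes and $c$ for rim elements. Consider an interval, away from the ends, that starts with a $g$, ends with a $c$, and contains at least three of each. Delete the two preceding $c$'s and contract the two following $g$'s, thinning the elements between them. The rank of the interval falls to its number of $c$'s, and its corank to its number of $g$'s. It therefore becomes a separator. It is connected, since each of its $g$'s is adjacent in the fundamental graph to each later $c$.

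Consequently $A$ cannot split three such intervals that are far apart. Thus $A$ is a union of boundedly many intervals. If both sides are large, they contain long intervals $I$ and $J$. Thin everything else. From the definitions, the bases of the resulting minor meet the earlier interval, say $I$, in as few as $|C\cap I|-1$ and as many as $|C\cap I|+2$ elements, where $C$ is the set of $c$'s. Hence $\lambda(A)\ge3$. ∎

Together with Lemma 2.1, this shows that large listed matroids have large weakly 4-connected minors.

*Proof of Theorem 1.1.* Suppose the theorem fails for $n$. Then $\mathcal M$ contains arbitrarily large weakly 4-connected matroids. By Lemmas 3.1 and 4.1, one of them has a long path. Section 5 excludes the first outcome of Lemma 4.4, so there is a long strand. By Lemma 6.1, we may assume that it satisfies (A), (B), or (C). Lemmas 7.1–7.3 then give a listed minor, a contradiction. ∎

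*Proof of Corollary 1.2.* Apart from $M(K_{4,n})$, the tripod spikes, and the double wheels, every listed matroid has a $U_{2,4}$-minor.

In a double wheel, suppose that $x\in\{a,b\}$ has no image under $\to$, and take $j<i$. Then $\{x_i,a_j,b_j\}$ forms a circuit with the outer rim path from vertex $i$ to vertex $j$. The set $\{a_i,b_i,a_j,b_j\}$ is also a circuit. Their symmetric difference meets the star at $j$ in one element, so the matroid is not binary. Only $D_n(1,0)$ and $D_n(-1,-1)$ remain, and these are dual to the two ladders. ∎
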